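\documentclass[amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Synchronization optimized networks of nearly identical oscillators:
widest stable interval, degree law and clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which networks with $N$ nodes and mean degree $d$ keep nearly identical
oscillators synchronized over the widest interval of the coupling parameter.
We write the first order master stability criterion as a matrix inequality
that covers all transverse modes, and optimize it over all simple graphs for
large $d$. We obtain the widest interval up to a relative error $O(d^{-1/2})$.
For sparse networks we find the next term exactly when the mismatch is weak,
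and within a factor $2/\sqrt3$ when it is of order $d^{-1/2}$. In every optimal
network the degree is asymptotically a linear function of the node parameter.
Optimal sparse networks are necessarily clustered: for weak mismatch their
clustering coefficient is $\sqrt{\alpha_h/(\alpha_l d)}$ to leading order, where
$(\alpha_l,\alpha_h)$ is the stable range of the master stability function.
Networks made of cliques attain this optimum and outperform Ramanujan graphs of
large girth. Degree mixing and the preference for links between dissimilar
nodes vanish with $d^{-1/2}$ and the mismatch.
\end{abstract}

\maketitle

\section{Introduction}

Whether coupled oscillators synchronize depends both on their dynamics and on
the network that joins them. For identical oscillators the master stability
function (MSF) of Pecora and Carroll~\cite{PC} separates the two. The MSF is
often negative only on a finite range $(\alpha_l,\alpha_h)$. Synchronization is
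then stable for couplings $\alpha_l/\lambda_2<\varepsilon<\alpha_h/\lambda_N$,
where $\lambda_2$ and $\lambda_N$ are the extreme nonzero Laplacian eigenvalues.

Real oscillators have slightly different parameters. The MSF has been extended
to this case in Refs.~\cite{SBN,SP,AA12}. A mismatch also mixes the transverse
modes~\cite{SZM}, and it can make a given network more stable~\cite{SZM,MZM}.

For identical oscillators, most work on optimal topology concerns the eigenratio
$\lambda_N/\lambda_2$. Numerical minimization gives the homogeneous
``entangled'' networks, which have been identified with Ramanujan
graphs~\cite{DHM}. These have $\lambda_N/\lambda_2\approx1+4/\sqrt d$ at mean
degree $d$. That no large network does better to this order has been proved for
weighted graphs of large girth~\cite{ST} or with few short odd
cycles~\cite{CST}. Ma \emph{et al.}~\cite{MTWZ} recently proved the exact
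Ramanujan bound for all large regular graphs, and showed that it fails for some
irregular ones.

For nonidentical oscillators, analytical design principles exist for the phase
order parameter~\cite{STS,MT}, which is a different objective from the range of
stability. Acharyya and Amritkar~\cite{AA,AAII} maximized the width
$l_\varepsilon$ of the stable interval by simulated annealing, at fixed numbers
of nodes and edges. They observed that the hubs lie at one extreme of the
parameter, that links favor dissimilar nodes, and that the networks become
disassortative and more clustered. Annealing gives no bound on the true optimum.
We know of no earlier determination of it beyond the leading term
$(\alpha_h-\alpha_l)/d$ for identical oscillators.

Here we treat this problem analytically for large $d$. Theorems~\ref{t1}
and~\ref{t2} bound $l_\varepsilon$ for every network and construct networks that
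approach the bounds. Theorems~\ref{t3} and~\ref{t4} turn the observations on
hubs and clustering into quantitative laws for all optimal networks, and show
that the other two effects are small corrections. The main tool is a sharp
trade-off between the two ends of the spectrum, which needs no assumption on
girth or regularity.

\section{Stability function for nearly identical oscillators}

Consider the system
\begin{equation}
\dot x^i=f(x^i,r_i)-\varepsilon\sum_jL_{ij}Hx^j,\qquad x^i\in\mathbb R^m,
\end{equation}
on a simple undirected graph with $N$ nodes, $M$ edges, adjacency matrix $A$
and degrees $k_i$. Here $L=\diag(k_i)-A$ and $d=2M/N$. Angular brackets denote
averages over nodes. We write $r_i=\av r+\delta r_i$, $R=\diag(\delta r_i)$ and
$\delta=\max_i|\delta r_i|$. The projection on the transverse space $\one^\perp$
is $\Pi=I-\one\one^T/N$. Matrix norms are operator norms, and $\prec$,
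$\preceq$ compare quadratic forms.

As in Refs.~\cite{AA,SZM}, we neglect the displacement of the trajectories by
the mismatch and keep the transverse perturbations
$z\in\one^\perp\otimes\mathbb R^m$. They obey
\begin{equation}
\dot z=[\,I\otimes J(t)-\varepsilon L\otimes H+\Pi R\Pi\otimes E(t)\,]z .
\label{var}
\end{equation}
The matrices $J=D_xf$ and $E=D_rD_xf$ are evaluated on a trajectory of the
isolated oscillator with parameter $\av r$, drawn from an ergodic measure with
compact support. We assume that the largest Lyapunov exponent of $J-\alpha H$ is
negative exactly for $\alpha_l<\alpha<\alpha_h$, with
$0<\alpha_l<\alpha_h<\infty$.

Reference~\cite{AA} treats $R$ by perturbing each eigenvector of $L$ separately.
This needs $\delta$ to be small compared with the eigenvalue spacings, which
shrink as $N$ grows. We now remove this restriction.

Let $\alpha_*$ be $\alpha_l$ or $\alpha_h$. We assume that one direction
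dominates at $\alpha_*$, in the following sense. After a state dependent change
of coordinates, bounded and with bounded inverse, the generator $J-\alpha_*H$
becomes $\diag(\Lambda(t),B(t))$. Here $\Lambda$ is a bounded scalar, necessarily
of mean zero, and $u^TBu\le(\Lambda-g_0)|u|^2$ for a constant $g_0>0$. For a
periodic orbit this follows from Floquet theory if the leading multiplier is
real and simple. For a chaotic attractor it is a hypothesis.

Let $h(t)$ and $e(t)$ be the $(1,1)$ entries of $H$ and $E$ in these
coordinates, with means $\bar h$ and $\bar e$. We assume that the MSF crosses
zero transversally, so that $\bar h>0$ at $\alpha_l$ and $\bar h<0$ at
$\alpha_h$. Put
\[
\beta_*=\frac{\bar e}{\alpha_*\bar h},\qquad D_*=I+\beta_*R,\qquad
S=\bar h\,\Pi(\alpha_*D_*-\varepsilon L)\Pi\big|_{\one^\perp}.
\]
The products $\alpha_l\beta_l$ and $\alpha_h\beta_h$ are the rates at which the
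two zeros of the MSF of Ref.~\cite{AA} move with the mismatch parameter.

\begin{proposition}\label{p1}
Let $X=\varepsilon L-\alpha_*I$ on $\one^\perp$, let $\zeta=\|X\|+\delta$, and
let $\Phi$ be the propagator of Eq.~\eqref{var} in the above coordinates. Fix
$\tau>0$ and put $T=\tau/\zeta$. As $\zeta\to0$, uniformly in $N$ and in the
network,
\[
T^{-1}\,\mathbb E\log\|\Phi(T)\|=\lambda_{\max}(S)+o(\zeta).
\]
\end{proposition}

\begin{proof}
Divide the solution by $\exp\int_0^t\Lambda$, whose logarithm has mean zero.
Split it as $(y,u)$, with $y$ along the dominant direction, and let its initial
norm be one. The norm grows at a rate at most $O(\zeta)$, so it is $O(1)$ for
$t\le T$. Hence $|u(t)|\le e^{-g_0t}+O(\zeta)$, and
\[
\dot y=(S+\dot F)y+O(\zeta|u|),\qquad
F(t)=\int_0^t[(e-\bar e)\Pi R\Pi-(h-\bar h)X]\,dt' .
\]
By the ergodic theorem for $e$ and $h$, $\sup_{t\le T}\|F\|\to0$ almost surely,
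at a rate independent of the network. Integrate $\dot Fy$ by parts, using
$|\dot y|=O(\zeta)$. Gronwall's inequality then gives
$y(T)=e^{TS}y(0)+o(1)$, while $u(T)=o(1)$. The rescaled propagator thus has norm
$e^{T\lambda_{\max}(S)}+o(1)$. This norm lies between two positive constants,
since $u(0)=0$ gives $|y(T)|\ge e^{-O(\tau)}-O(\zeta)$. Dominated convergence
completes the proof.
\end{proof}

By subadditivity, the left side is an upper bound on the largest Lyapunov
exponent. So, up to a margin $o(\zeta)$, negative $S$ implies stability, and a
positive eigenvalue of $S$ implies growth over any prescribed number of
$e$-foldings.

\subsection{The stable interval $l_\varepsilon$}

Requiring $S\prec0$ at both ends gives the first order criterion
\begin{equation}
\alpha_lD_l\prec\varepsilon L\prec\alpha_hD_h\qquad\text{on }\one^\perp .
\label{crit}
\end{equation}
It holds for $\varepsilon_l<\varepsilon<\varepsilon_h$, where
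$\varepsilon_l=\alpha_l/\mu_l$, $\varepsilon_h=\alpha_h/\mu_h$ and
\[
\mu_l=\min_{x\perp\one}\frac{x^TLx}{x^TD_lx},\qquad
\mu_h=\max_{x\perp\one}\frac{x^TLx}{x^TD_hx}.
\]
We take $l_\varepsilon=\varepsilon_h-\varepsilon_l$ as the objective for all
networks, with $l_\varepsilon=-\infty$ for disconnected ones.

For identical oscillators this is the exact MSF interval. In general, testing
Eq.~\eqref{crit} only on the eigenvectors of $\lambda_2$ and $\lambda_N$ returns
the end points used in Ref.~\cite{AA}. The two definitions agree to first order
in $\delta$ when these eigenvalues are simple.

Put $\eta=\delta+d^{-1/2}$. We shall see that optimal networks have
$\|L-d\Pi\|=O(\eta d)$. For such networks $\zeta=O(\eta)$ near both ends, so
Proposition~\ref{p1} locates the ends with a relative error $o(\eta)$.

\section{Construction of the optimized networks}

Let $l^*$ be the maximum of $l_\varepsilon$ over all simple graphs with $M$
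edges on the given $N$ oscillators.

\subsection{Networks of any density}

We first build graphs with a prescribed Laplacian. We use a theorem of Kyng, Luh
and Song~\cite{KLS}: for vectors $u_e$ and independent random variables $\xi_e$
with finite support, some outcome satisfies
\[
\Big\|\sum_e(\xi_e-\mathbb E\xi_e)u_eu_e^T\Big\|\le
4\Big\|\sum_e\mathrm{Var}(\xi_e)(u_eu_e^T)^2\Big\|^{1/2}.
\]

\begin{lemma}\label{l1}
Let $G_1$ be a graph on $N$ nodes with degrees at most $\Delta_1$. Let $c_i$ be
numbers with mean $c\ge196$, such that $|c_i-c|\le c/4$, $\Delta_1+c\le N/2$ and
$Nc/2$ is an integer. Then there is a simple graph with $Nc/2$ edges, none of
them in $G_1$, whose Laplacian $L_2$ satisfies
\[
\|L_2-\Pi\diag(c_i)\Pi\|\le10\Delta,\qquad \Delta=15\sqrt c+3c\Delta_1/N .
\]
\end{lemma}

\begin{proof}
The weights $p_{ij}=(c_i+c_j-c-7\sqrt c)/N$ lie in $[0,3c/2N]$. Their Laplacian
is $\Pi\diag(c_i-7\sqrt c)\Pi$. Set them to zero on the edges of $G_1$. This
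lowers the Laplacian by a matrix of norm at most $3c\Delta_1/N$; call the result
$L_p$.

Apply the theorem to Bernoulli variables with means $p_{ij}$ and to the edge
incidence vectors. Since $(u_eu_e^T)^2=2u_eu_e^T$ and $\|L_p\|\le5c/4$, we get a
graph whose Laplacian is within $7\sqrt c$ of $L_p$. Taking traces shows that it
has between $N(c-\Delta)/2$ and $Nc/2$ edges.

Add the missing edges one by one, between nodes that have received fewer than
$4\Delta$ of them. At least $3N/4$ nodes are always eligible. They span more than
$N^2/4$ pairs, so some pair is still free. The added edges have a Laplacian of
norm at most $2(4\Delta+1)\le9\Delta$.
\end{proof}

Let $\chi=\max_{x\perp\one}x^TD_lx/x^TD_hx$. By interlacing, $\chi$ lies between
the two largest values of $(1+\beta_l\delta r_i)/(1+\beta_h\delta r_i)$.

\begin{theorem}\label{t1}
Suppose $|\beta_l|\delta,\,|\beta_h|\delta\le1/4$ and
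$\alpha_h-\chi\alpha_l\ge\omega>0$. There are constants $d_0$ and $K$, depending
only on $\alpha_l,\alpha_h,\omega$, such that for $d_0\le d\le N/2$
\begin{equation}
\frac{\alpha_h-\chi\alpha_l}{d}-\frac K{d^{3/2}}\le l^*\le
\frac{\alpha_h-\chi\alpha_l}{d}.
\label{lead}
\end{equation}
\end{theorem}

\begin{proof}
Take traces in $\mu_l\Pi D_l\Pi\preceq L\preceq\mu_h\Pi D_h\Pi$. This gives
\begin{equation}
\mu_l\le\frac{Nd}{N-1}\le\mu_h .
\label{trace}
\end{equation}
The vector that attains $\chi$ shows that $\mu_l\le\mu_h/\chi$. Hence every
network has
\begin{equation}
l_\varepsilon\le(\alpha_h-\chi\alpha_l)/\mu_h,
\label{one}
\end{equation}
and the upper bound follows. For the lower bound, apply Lemma~\ref{l1} with
$G_1$ empty and $c_i=d(1+\beta_h\delta r_i)$. The resulting network has
$L=d\,\Pi D_h\Pi+O(\sqrt d)$, so $\mu_h=d+O(\sqrt d)$ and
$\mu_l=d/\chi+O(\sqrt d)$.
\end{proof}

\subsection{Sparse networks: the next order}

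The topology is decided by the term of order $d^{-3/2}$. The mismatch competes
with this term when $\delta$ is of order $d^{-1/2}$. We therefore let
$d\to\infty$ with $\delta\sqrt d$ bounded, and put
\[
\kappa=\sqrt{\alpha_h/\alpha_l}>1,\qquad
w_i=\sqrt d\,(\beta_l-\beta_h)\,\delta r_i,\qquad w_+=\max_iw_i .
\]
We exclude isolated outliers: for each $\tau>0$, the fraction of nodes with
$w_i>w_+-\tau$ is to stay bounded away from zero. This holds for rescaled samples
from a fixed bounded distribution, such as the uniform one of Ref.~\cite{AA}.
Define the \emph{loss} $Q$ of a network, and a function $\Psi$, by
\begin{equation}
l_\varepsilon=\frac{\alpha_h-\alpha_l}{d}-\frac{\alpha_l\,Q}{d^{3/2}},\qquad
\Psi(p)=\min_{\sigma>w_+}\Big[\sigma+p^2\Big\langle\frac1{\sigma-w}\Big\rangle\Big].
\end{equation}
($\Psi(p)$ is the familiar upper spectral edge of $\diag(w_i)$ plus a free
semicircular operator of variance $p^2$~\cite{Lehner}.) Let $Q^*$ be the loss of
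an optimal network.

\begin{theorem}\label{t2}
There is a function $N_0(d)$ such that the following hold in the above limit,
when $N\ge N_0(d)$.

(i) The optimal loss satisfies
\begin{equation}
\max\big\{2(\kappa+1),\,\Psi(\sqrt{\kappa^2+3})\big\}-o(1)\le Q^*\le
\Psi(\kappa+1)+o(1).
\label{main}
\end{equation}
The ratio of the two bounds is at least $\sqrt3/2-o(1)$. If $\max_i|w_i|\to0$,
they coincide and
\begin{equation}
l^*=\frac{\alpha_h-\alpha_l}{d}
-\frac{2\sqrt{\alpha_l\alpha_h}+2\alpha_l+o(1)}{d^{3/2}}.
\label{sharp}
\end{equation}

(ii) For the relative width of the interval the optimum is exact for all bounded
$w$:
\begin{equation}
\max\frac{\varepsilon_h}{\varepsilon_l}
=\frac{\alpha_h}{\alpha_l}\Big[1-\frac{\Psi(2)+o(1)}{\sqrt d}\Big].
\end{equation}
The upper bounds on $l_\varepsilon$ and $\varepsilon_h/\varepsilon_l$ need only
$\log N/\log d\to\infty$.
\end{theorem}

We choose $N_0$ so that $\log N_0/\log d\to\infty$, and start with two
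reductions. First, if $\av{\phi^2}=1$ and $\sigma>w_+$, then
\begin{equation}
\sigma+p^2\Big\langle\frac1{\sigma-w}\Big\rangle-\av{w\phi^2}-2p\av\phi
=\Big\langle(\sigma-w)\Big(\phi-\frac p{\sigma-w}\Big)^2\Big\rangle .
\label{square}
\end{equation}
At the minimizer $\sigma^*$, the vector $\phi=p/(\sigma^*-w)$ has
$\av{\phi^2}=1$. Therefore
\begin{equation}
\Psi(p)=\max_{\av{\phi^2}=1}\big[\av{w\phi^2}+2p\av\phi\big].
\label{dual}
\end{equation}
Since $\av w=0$ and $\av\phi\le1$, we have $2p\le\Psi(p)\le2p+w_+$, and the
maximizer has $\av{w\phi^2}\ge0$. It follows that, for $p'>p$,
\begin{equation}
\Psi(p')\le\Psi(p)+2(p'-p),\qquad \Psi(p')/p'\le\Psi(p)/p .
\label{props}
\end{equation}
As $\sqrt{\kappa^2+3}\ge(\sqrt3/2)(\kappa+1)$, the last two claims in (i) follow
from Eq.~\eqref{main}.

Second, put $W=A/\sqrt d$, $v_i=[k_i-d(1+\beta_h\delta r_i)]/\sqrt d$ and
$V=\diag(v_i)$. Note that $\av v=0$. Let $a$ and $b$ be the maxima, over unit
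vectors in $\one^\perp$, of the quadratic forms
\begin{equation}
\frac{L-dD_h}{\sqrt d}=V-W\qquad\text{and}\qquad
\frac{dD_l-L}{\sqrt d}=\diag(w_i)-V+W .
\label{forms}
\end{equation}
Then $\mu_h=d+\sqrt d\,a\,(1+O(\delta))$ and
$\mu_l=d-\sqrt d\,b\,(1+O(\delta))$. By Eq.~\eqref{trace}, $a\ge0$ and
$b\ge-o(1)$. So $a$ and $b$ are bounded whenever $Q$ is bounded above, or
$\mu_l/\mu_h\ge1-O(d^{-1/2})$. For bounded $a$ and $b$,
\begin{equation}
Q=\kappa^2a+b+o(1),\qquad
\frac{\varepsilon_h}{\varepsilon_l}=\kappa^2\Big[1-\frac{a+b+o(1)}{\sqrt d}\Big].
\label{ab}
\end{equation}
It remains to minimize $\kappa^2a+b$ and $a+b$.

\subsection{Networks made of cliques}

We superpose $q$ random partitions of the nodes into cliques of size $s$. For
identical nodes this is the graph of a regular hypergraph, whose spectrum has
been studied in Refs.~\cite{FL,DZ}. Here the cliques must also be matched to the
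mismatch.

Fix $\tau>0$ and $\theta\in(0,1)$. Given $p$, put $\sigma=\sigma^*+\tau$ and
$\Gamma=\av{1/(\sigma-w)}$. Then $\sigma+p^2\Gamma\le\Psi(p)+\tau$ and
$1/\sigma\le\Gamma\le1/\tau$. With a large constant $K_1$, choose
\[
s=\lfloor\theta\sqrt d/\Gamma\rfloor,\qquad
q=\lfloor(d-K_1\sqrt d)/(s-1)\rfloor .
\]
Thus $q/\sqrt d=\Gamma/\theta+o(1)$.

Add fewer than $s$ dummy nodes, carrying the smallest value of $w$, so that there
are $sn$ nodes. Sort the nodes by $w$ and cut them into $s$ groups of size $n$.
Let $m_\ell$ be the largest value of $\sqrt d\,w_i$ in group $\ell$, rounded up
to an integer, and let $z=\sigma\sqrt d$. The maximum of each group is at most
every value in the next group, so
\[
g:=\sum_{\ell=1}^s\frac1{z-m_\ell}\le
(1+o(1))\frac{s\Gamma+1/\tau}{\sqrt d}=\theta+o(1).
\]
Take independent uniform permutations $\pi_{\ell j}$ of $\{1,\dots,n\}$, for
$\ell\le s$ and $j\le q$. For each $j\le q$ and $x\le n$, join the $s$ nodes
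$(\ell,\pi_{\ell j}(x))$ into a clique. If $Y$ is the node--clique incidence
matrix, the adjacency matrix is $YY^T-qI\succeq-qI$.

Let $\mathsf m$ be the diagonal matrix equal to $m_\ell$ on group $\ell$. We claim
that, with probability tending to one as $n\to\infty$,
\begin{equation}
\mathsf m+YY^T\preceq\Big(z+\frac q{1-g}+1\Big)I\qquad\text{on }\one^\perp .
\label{lift}
\end{equation}
The vectors that are constant on each group form an invariant subspace. Those
that are also orthogonal to $\one$ are annihilated by $Y^T$, and $m_\ell<z$, so
the claim holds for them.

On the orthogonal complement we use the theorem of Bordenave and
Collins~\cite{BC} (see also Ref.~\cite{CGTV}). Take a fixed polynomial, with
matrix coefficients, in independent uniform permutation matrices and their
inverses, all restricted to the complement of the constants. The theorem says
that its norm converges in probability to the norm of the same polynomial in the
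generators of the free group, acting in the regular representation.

We apply it to $\mathsf m+YY^T$, shifted to be positive. In the limiting operator
the node--clique incidence graph is a forest. Root each tree at a node. Every
clique then has one parent $o$ and $s-1$ children, in distinct groups. The
Cauchy--Schwarz inequality with weights $1-g$ and $1/(z-\mathsf m_{ii})$, whose
sum is at most one, gives
\[
\Big(\sum_{i\in\text{clique}}x_i\Big)^2\le\frac{x_o^2}{1-g}
+\sum_{\text{children }i}(z-\mathsf m_{ii})\,x_i^2 .
\]
A node is a child in at most one clique and a parent in at most $q$. Summing over
the cliques bounds the limiting operator by $z+q/(1-g)$, which proves
Eq.~\eqref{lift}. For large $d$ the integers $s,q,|m_\ell|$ are at most $d$. Only
finitely many polynomials occur for each $d$, so the required size $N_0$ depends
on $d$ alone.

The neighbors of a given node are independent and uniform in their groups. The
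probability that some node has two or more repetitions among its neighbors is
therefore $O(Nd^4/n^2)$, which tends to zero. Choose an outcome where this does
not happen and Eq.~\eqref{lift} holds. The double edges form a matching, and
making them single changes the adjacency matrix by at most one in norm. Now
delete the dummy nodes. Bounds on $\one^\perp$ survive, because vectors can be
extended by zero. We obtain a simple graph $G_1$ with adjacency matrix $A_1$ and
degrees $k_i^{(1)}\in[q(s-1)-s,\,q(s-1)]$.

Finally, add the graph of Lemma~\ref{l1} with
$c_i=d(1+\beta_h\delta r_i)-k_i^{(1)}$. These numbers equal
$K_1\sqrt d+O(\sqrt d)$, with an implied constant independent of $K_1$, so the
lemma applies for large $K_1$. The union has exactly $M$ edges, and
$L=dD_h-A_1+O(d^{1/4})$ as a quadratic form on $\one^\perp$. Hence
\[
a\le\frac q{\sqrt d}+o(1)=\frac\Gamma\theta+o(1),\qquad
b\le\sigma+\frac q{\sqrt d}\,\frac g{1-g}+o(1)
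\le\sigma+\frac\Gamma{1-\theta}+o(1).
\]
The choice $p=\kappa+1$, $\theta=\kappa/(\kappa+1)$ gives
$\kappa^2a+b\le\Psi(\kappa+1)+\tau+o(1)$. The choice $p=2$, $\theta=1/2$ gives
$a+b\le\Psi(2)+\tau+o(1)$. Since $\tau$ is arbitrary, this proves the existence
half of Theorem~\ref{t2}.

\subsection{A bound for every network}

Our test vectors are square roots of random walk probabilities. This idea is due
to Srivastava and Trevisan~\cite{ST}, who adapted Nilli's proof~\cite{Nilli} of
the Alon--Boppana bound to weighted graphs of large girth. Two further
observations let us allow short cycles. The vectors are almost orthogonal in any
competitive network, and their mean Rayleigh quotients are monotone in the length
of the walk.

Let $C=\av{2e_i/[k_i(k_i-1)]}$ be the clustering coefficient, where $e_i$ counts
the edges among the neighbors of $i$.

\begin{lemma}\label{l2}
Take a sequence of networks with $d\to\infty$, $\log N/\log d\to\infty$ and
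$a,b,\delta\sqrt d$ bounded. Let $\phi_i\ge0$ be uniformly bounded, with
$\av{\phi^2}=1$. Along a subsequence, $a$, $b$, $\gamma=\av\phi$,
$\bar v=\av{v\phi^2}$ and $\bar w=\av{w\phi^2}$ converge; denote the limits by the
same letters. There is a bounded sequence $t_0=0,t_1,t_2,\dots$ such that, for all
square summable $c_n\ge0$,
\begin{align}
\sum_{n\ge0}(a+t_n)c_n^2&\ge\bar v\sum_{n\ge1}c_n^2
+2\gamma\sum_{n\ge0}c_nc_{n+1},\label{I}\\
\sum_{n\ge0}(b-t_n)c_n^2&\ge(\bar w-\bar v)\sum_{n\ge1}c_n^2
+2\gamma\sum_{n\ge0}c_nc_{n+1}.\label{II}
\end{align}
If $\phi\equiv1$, then $t_n$ is nondecreasing and $t_1=\lim\sqrt d\,C$.
\end{lemma}

\begin{proof}
\emph{Local vectors.} Call $x$ local if its support has size $d^{O(1)}$. Then
$|x-\Pi x|/|x|$ is smaller than any power of $1/d$. Since $L=\Pi L\Pi$, the two
forms in Eq.~\eqref{forms} are at most $(a+o(1))|x|^2$ and $(b+o(1))|x|^2$ on
local vectors. Coordinate vectors show that the $v_i$ are bounded, so
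$k_i=d+O(\sqrt d)$. Also $\|L-d\Pi\|=O(\sqrt d)$, and therefore
\begin{equation}
\|A-(d/N)\one\one^T\|=O(\sqrt d).
\label{exp}
\end{equation}
In particular, $|Wx|=O(|x|)$ for local $x$.

\emph{Test vectors.} Put $P_{ij}=A_{ij}\phi_j^2/d$. For each node $u$ and fixed
$n\ge0$, define the local vector $\psi_n^u(i)=\sqrt{(P^n)_{ui}}$. Its norm is
$O(1)$. By Eq.~\eqref{exp}, $P$ is within $O(d^{-1/2})$ of the idempotent matrix
with entries $\phi_j^2/N$, and so is $P^n$ for $n\ge1$. For any vector $\rho$
with $\av{\rho^2}=O(1)$ we thus have
\begin{equation}
\frac1N\sum_{u,i}\rho_i\,\psi_n^u(i)^2=
\begin{cases}\av\rho,&n=0,\\ \av{\rho\phi^2}+o(1),&n\ge1.\end{cases}
\label{diag}
\end{equation}

\emph{Neighboring levels.} If $i$ and $j$ are adjacent, then
$\psi_{n+1}^u(j)\ge\psi_n^u(i)\phi_j/\sqrt d$. Hence
\[
(\psi_n^u)^TW\psi_{n+1}^u\ge\sum_i\psi_n^u(i)^2\,(A\phi)_i/d .
\]
By Eq.~\eqref{exp}, $A\phi/d$ tends to the constant $\gamma$ in mean square. By
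Eq.~\eqref{diag}, the average of the right side over $u$ is $\gamma+o(1)$.

\emph{Almost orthogonality.} Row $u$ of $P^n$ is entrywise at most a constant
times row $u$ of $(A/d)^n$. Its Euclidean norm is therefore $O(d^{-n/2})$. Only
$O(d^{n-1})$ nodes lie at distance less than $n$ from $u$. By Cauchy--Schwarz,
their entries in this row sum to $O(d^{-1/2})$. So $\psi_n^u$ is within
$O(d^{-1/4})$ of a vector supported at distance exactly $n$ from $u$, uniformly
in $u$. Consequently the matrix elements between $\psi_n^u$ and $\psi_{n'}^u$
tend to zero for bounded diagonal matrices if $n\ne n'$, and for $W$ if
$|n-n'|\ge2$.

\emph{The inequalities.} Along a diagonal subsequence, define
$t_n=\lim N^{-1}\sum_u(\psi_n^u)^TW\psi_n^u$. These numbers are bounded uniformly
in $n$, by Eqs.~\eqref{exp} and~\eqref{diag}. For finitely supported $c_n$, insert
$\sum_n(-1)^nc_n\psi_n^u$ in the first form of Eq.~\eqref{forms} and
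$\sum_nc_n\psi_n^u$ in the second. Average over $u$ and use $\av v=\av w=0$. This
gives Eqs.~\eqref{I} and~\eqref{II}. They extend to square summable $c_n$ by
continuity.

\emph{Monotonicity.} Let $\phi\equiv1$. Then
$\psi_{n+1}^u(i)^2=d^{-1}\sum_{u'}A_{uu'}\psi_n^{u'}(i)^2$, so Cauchy--Schwarz gives
\[
\psi_{n+1}^u(i)\,\psi_{n+1}^u(j)\ge\frac1d\sum_{u'}A_{uu'}\,
\psi_n^{u'}(i)\,\psi_n^{u'}(j).
\]
Multiply by $W_{ij}\ge0$, sum over $i,j,u$, and use $k_{u'}/d\to1$. We get
$t_{n+1}\ge t_n$. Lastly, $(\psi_1^u)^TW\psi_1^u=2e_u/d^{3/2}$, which gives
$t_1=\lim\sqrt d\,C$.
\end{proof}

We now finish the proof of Theorem~\ref{t2}. It suffices to prove the lower bounds
along a subsequence of any sequence with $a$ and $b$ bounded.

Take first $\phi\equiv1$, so that $\gamma=1$ and $\bar v=\bar w=0$. Let
$t=\lim_nt_n$. In Eq.~\eqref{II}, take $c_n=1$ for $n_0\le n<2n_0$ and zero
otherwise, and let $n_0\to\infty$. In Eq.~\eqref{I}, take $c_n=\xi^n$ with
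$0<\xi<1$, and use $t_n\le t$ for $n\ge2$. The results are
\begin{equation}
b\ge t+2,\qquad a\ge2\xi-t\xi^2+\xi^2(1-\xi^2)(t-t_1).
\label{two}
\end{equation}
With $\xi=1/\kappa$ the unknown $t$ cancels from the main terms:
\begin{equation}
\kappa^2a+b\ge2(\kappa+1)+(1-\kappa^{-2})(t-t_1)\ge2(\kappa+1).
\label{key}
\end{equation}

Next take a general $\phi$ and any $y\ge1$. Put $c_n=\sqrt{1-\xi^2}\,\xi^{n-1}$
for $n\ge1$. Use $c_0=\sqrt{y^2-1}$ in Eq.~\eqref{I} and $c_0=0$ in
Eq.~\eqref{II}, and add. All the $t_n$ cancel, and so does $\bar v$:
\[
y^2a+b\ge\bar w+2\gamma\big[\sqrt{(y^2-1)(1-\xi^2)}+2\xi\big].
\]
The supremum of the bracket over $\xi$ is $p=\sqrt{y^2+3}$.

It remains to approach the maximum in Eq.~\eqref{dual} with a bounded $\phi$. Put
$\sigma=\max(\sigma^*,w_++\tau)$ and $\phi_0=p/(\sigma-w)$. Then
$\phi_0\le p/\tau$ and $\av{\phi_0^2}\le1$, with equality if $\sigma=\sigma^*$.
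Otherwise, raise $\phi_0$ by a constant on the nodes with $w_i>w_+-\tau$ until its
mean square is one. The resulting $\phi$ is bounded, because these nodes form a
positive fraction. The right side of Eq.~\eqref{square} is at most $2\tau$, so
$\av{w\phi^2}+2p\av\phi\ge\Psi(p)-2\tau$. Letting $\tau\to0$, we obtain
\begin{equation}
y^2a+b\ge\Psi(\sqrt{y^2+3})-o(1).
\label{gen}
\end{equation}
Equation~\eqref{key} and the cases $y=\kappa$ and $y=1$ of Eq.~\eqref{gen}, together
with Eq.~\eqref{ab}, complete the proof of Theorem~\ref{t2}. \qed

For identical oscillators, $\lambda_N=d+a\sqrt d$ and $\lambda_2=d-b\sqrt d$.
Equation~\eqref{key} holds for every $\kappa>1$. Optimizing over $\kappa$ gives,
in the limit,
\begin{equation}
b\ge2+1/a\quad(a\le1),\qquad b\ge4-a\quad(a\ge1).
\end{equation}
The clique networks attain the first bound, which is stronger than $a+b\ge4$ for
all $a<1$. In particular, every simple graph with $\log N/\log d\to\infty$ has
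$\lambda_N/\lambda_2\ge1+(4-o(1))/\sqrt d$. For unweighted graphs, and to this
order, this removes the conditions on cycles in Refs.~\cite{ST,CST} and the
regularity assumed in Ref.~\cite{MTWZ}.

\section{Structure of the optimized networks}

We now examine the quantities measured in Ref.~\cite{AA}. The statements concern
every network that maximizes $l_\varepsilon$, not only those constructed above.
We begin with the hubs, the preferred links and the degree mixing.

\begin{theorem}\label{t3}
Under the hypotheses of Theorem~\ref{t1}, every optimal network has the following
properties, with $\eta=\delta+d^{-1/2}$.

(i) The degrees obey a linear law:
\begin{equation}
k_i=d\,(1+\beta_h\,\delta r_i)+u_i,\qquad \max_iu_i=O(\sqrt d),\qquad
\av{|u|}=O(\sqrt d).
\label{law}
\end{equation}
If $\beta_h^2\av{\delta r^2}$ is bounded away from zero, the correlation
coefficient of parameter and degree is
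$\rho_{rk}=\mathrm{sign}(\beta_h)+O(d^{-1/2})$.

(ii) The mean of $|r_i-r_j|$ over the edges is $1+O(\eta)$ times its mean over all
pairs.

(iii) The degree mixing coefficient~\cite{Newman}, when defined, is $O(\eta)$.
\end{theorem}

\begin{proof}
Equations~\eqref{lead} and~\eqref{one} force $\mu_h\le d+O(\sqrt d)$. The diagonal
entries of $L\preceq\mu_h\Pi D_h\Pi$ give $k_i\le\mu_h(1+\beta_h\delta r_i)$. This
bounds $\max_iu_i$, and $\av u=0$ then bounds $\av{|u|}$. Since $|u_i|=O(d)$, we
have $\av{u^2}=O(d^{3/2})$. The linear term in Eq.~\eqref{law} has variance
$d^2\beta_h^2\av{\delta r^2}$, and the value of $\rho_{rk}$ follows.

Next, $\alpha_l/\mu_l\le\alpha_h/d-l^*$ gives $\mu_l\ge d/\chi-O(\sqrt d)$, and
$\chi=1+O(\delta)$. Hence $\|L-d\Pi\|=O(\eta d)$. Let $x^y$ be the indicator vector
of the nodes with $r_i>y$. Then
\[
\sum_{\text{edges}}|r_i-r_j|=\int(x^y)^TLx^y\,dy
=(1+O(\eta))\,\frac dN\sum_{i<j}|r_i-r_j|,
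\]
which is (ii).

It also follows that $k_i=d(1+O(\eta))$ and $A=(d/N)\one\one^T+O(\eta d)$. The
mixing coefficient equals $x^TAx/\sum_ik_ix_i^2$, where
$x_i=k_i-\av{k^2}/d$. Since $\sum_ik_ix_i=0$, we have
$|\one^Tx|=O(\eta\sqrt N)|x|$. So $x^TAx=O(\eta d)|x|^2$, which is (iii).
\end{proof}

The hubs thus lie at the extreme of the parameter that raises the \emph{upper}
threshold $\alpha_h$. The lower threshold plays no part in the leading order
degree law. Disassortativity and the preference for dissimilar neighbors vanish
with $\eta$. This is consistent with their appearance in Ref.~\cite{AA}, where
$d\approx11$ and $\eta\approx0.4$.

Clustering, on the other hand, is required for optimality.

\begin{theorem}\label{t4}
In the setting of Theorem~\ref{t2}, every sequence of optimal networks has
\[
\liminf\sqrt d\,C\ge\frac{\kappa+1}2-\frac2{\kappa+1}>0 .
\]
If $\max_i|w_i|\to0$, then
\begin{equation}
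C=(1+o(1))\sqrt{\frac{\alpha_h}{\alpha_l\,d}},\qquad
a\to\frac1\kappa,\qquad b\to\kappa+2,
\end{equation}
and the degree law~\eqref{law} holds with $\av{u^2}=o(d)$.
\end{theorem}

\begin{proof}
Pass to a subsequence as in Lemma~\ref{l2}, with $\phi\equiv1$. By
Eqs.~\eqref{main}, \eqref{gen} and~\eqref{props},
\[
(\kappa^2-1)a=(\kappa^2a+b)-(a+b)\le
\limsup\,[\Psi(\kappa+1)-\Psi(2)]\le2(\kappa-1).
\]
So $a\le2/(\kappa+1)$. Equation~\eqref{I} with only $c_0$ and $c_1$ nonzero gives
$a(a+t_1)\ge1$. Thus $t_1\ge1/a-a$, which proves the first claim.

If $\max_i|w_i|\to0$, equality holds throughout Eq.~\eqref{key}. Then $t_1=t$ and
$b=t+2$, and the bound $a\ge2\xi-t\xi^2$ is an equality at the interior point
$\xi=1/\kappa$. Its derivative must vanish there, so $t=\kappa$. This gives the
limits of $\sqrt d\,C$, $a$ and $b$.

Equation~\eqref{I} is now an equality for $c_n=\kappa^{-n}$. Repeat its derivation
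with the coefficient of $\psi_0^u$ changed from $1$ to $1+\tau v_u$. The term
coupling levels $0$ and $1$ keeps its limit, because
$(\psi_0^u)^TW\psi_1^u=k_u/d\to1$ and $\av v=0$. The remaining changes give
\[
a\tau^2\av{v^2}\ge2\tau\av{v^2}+\tau^2\av{v^3}-o(1).
\]
As $v$ is bounded and $\tau>0$ is arbitrary, $\av{v^2}\to0$.
\end{proof}

A sparse random network has $C\approx d/N$, far below these values. The reason for
the triangles is that $l_\varepsilon$ weights the top of the spectrum $\kappa^2$
times more than the bottom. Cliques lower the top at the price of lowering the
bottom, and for weak mismatch the best clique size is $\kappa\sqrt d$.

Networks whose girth tends to infinity have $t_n=0$ for all $n$, and
Eq.~\eqref{two} then gives $Q\ge2(\kappa^2+1)-o(1)$. Such networks, including
Ramanujan graphs, can be optimal for the eigenratio but not for the width. For
identical oscillators with $\alpha_h/\alpha_l=25$ their loss is at least $52$,
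against the optimum $12$.

The effect is already present at $d=10$. The nonzero Laplacian spectrum of a
$10$-regular graph of large girth extends over $[4,16]$. That of the line graph of
a $6$-regular Ramanujan graph lies in $[6-2\sqrt5,12]$. The line graph has the
wider stable interval whenever $\alpha_h/\alpha_l\ge20$.

\section{Conclusion}

We have determined the widest interval of stable synchronization for nearly
identical oscillators on networks of large mean degree. The leading term is known
for all $d_0\le d\le N/2$. For sparse networks the next term is exact at weak
mismatch, and it is exact for the relative width whenever $\delta\sqrt d$ is
bounded. Optimal networks have degrees linear in the node parameter, and sparse
ones must be clustered.

The results have three limitations. They concern the first order
criterion~\eqref{crit}, which is exact for identical oscillators but otherwise
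rests on the variational model~\eqref{var}. They are asymptotic in $d$, and we have
not estimated $N_0(d)$, so they do not identify the best network of a given small
size. Finally, a gap of at most a factor $2/\sqrt3$ remains in Eq.~\eqref{main}
when the $w_i$ are of order one. We expect $\Psi(\kappa+1)$ to be the true value
there, but have not proved it.

\end{document}
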